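\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathcal{N}}

\title{A Short Proof of the Improved Rates for Mat\'ern-type Kernel Ridge Regression, with Application to Kennedy--O'Hagan Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuo, Wang and Wu showed that kernel ridge regression on a quasi-uniform design attains improved rates when the target lies in the range of the kernel integral operator. They deduced that the Kennedy--O'Hagan calibration estimator converges to the minimizer of the native norm of the discrepancy. We obtain both theorems by completing one square. The regression error is the Riesz representer of an explicit functional, and its squared norm is the exact remainder in the calibration criterion. The two auxiliary estimates are proved from the Sobolev embedding by rescaling the domain, so no sampling inequality or empirical process bound is quoted. We also correct the original statements in a degenerate range of parameters where they fail.
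\end{abstract}

\noindent\textbf{Key words.} kernel ridge regression, sampling inequality, Mat\'ern kernel, computer model calibration

\noindent\textbf{AMS subject classifications.} 62G08, 62G20, 41A25

\section{Introduction}

A computer model of a physical system usually has parameters that must be inferred from measurements, and it usually misses the truth at every value of these parameters. The calibration method of Kennedy and O'Hagan \cite{KO}, or K-O method, fits the parameters together with a discrepancy function. Since the data cannot separate the two, it is natural to ask which parameter value the method selects.

For noiseless data, Tuo and Wu \cite{TW} showed that it selects the value whose discrepancy has the smallest norm in the reproducing kernel Hilbert space. Tuo, Wang and Wu \cite{TWW} extended this to noisy data. Their main results are a uniform improved error bound for kernel ridge regression and a resulting error bound for the K-O estimator. Their argument combines a basic inequality, a sampling inequality of Utreras \cite{Ut}, a metric entropy bound with a concentration theorem, and two case analyses. Three remainder terms are then estimated separately for the calibration result.

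The purpose of this article is to give a shorter proof that also relies on less. A single quadratic expansion, Proposition \ref{prop:main}, yields both theorems without any nonlinear inequality to solve or remainder terms to estimate. The sampling inequality is proved directly, for every real order $m>d/2$, without polynomial reproduction or a covering argument. The noise is controlled by the trace of a matrix, so the rates in probability need only a finite variance.

One qualification is necessary. As printed, the native norm bound and the calibration bound of \cite{TWW} are false when both the smoothing parameter and the noise threshold are extremely small. We state versions valid for all parameter values, recover the printed ones outside this corner, and give counterexamples inside it. No asymptotic conclusion is affected.

Several of the ideas have a long history. The use of an integral representation to double a rate is due to Schaback \cite{Sch}. The penalized inner product and the trace bound for the variance are standard for smoothing splines and in learning theory; see, e.g., \cite{CDV,Cox,SC}. Sampling inequalities, and the use of local rescaling to prove them, go back to \cite{Du,MP,NWW,Ut}; see also \cite{ALT}. Among later works, Wang and Jing \cite{WJ} continue with the improved basic inequality. Tuo and Zou \cite{TZ} study linear functionals through noiseless kernel ridge regression, assuming a comparison between the empirical and $L_2$ norms. For random designs, Li, Zhang and Tuo \cite{LZT} use a population version of the penalized norm and a second moment calculation like ours. The closest regression result is that of Sanz-Alonso \cite{SA}, who obtains sharp $L_2$ risks for quasi-uniform designs on the torus from sampling and resolvent estimates. Our treatment of very small smoothing parameters parallels his use of Gram matrix stability and bump functions. The contribution here is the short, self-contained route on a convex domain, and in particular the reduction of the calibration theorem to the exact identity (\ref{eq:value}).

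Section \ref{sec:krr} treats kernel ridge regression. Section \ref{sec:cal} states and proves the two main theorems, and Section \ref{sec:disc} contains further remarks. The auxiliary estimates are proved in Appendix \ref{app}.

\section{Improved rates for kernel ridge regression}\label{sec:krr}

\subsection{Overview}

The setting is that of \cite{TWW}. The set $\Omega\subset\mathbb{R}^d$ is compact and convex, with nonempty interior and diameter $D$. The positive definite kernel $\Phi$ has a reproducing kernel Hilbert space $\N$ on $\Omega$ that equals $H^m(\Omega)$ with equivalent norms, for some real $m>d/2$. This holds for the Mat\'ern kernel of smoothness $\nu=m-d/2$ \cite[Chapter 10]{We}. The design $X=\{x_1,\dots,x_n\}\subset\Omega$, $n\ge2$, is quasi-uniform:
\[
h:=\max_{x\in\Omega}\min_i\|x-x_i\|\le Bq,\qquad q:=\min_{i\ne j}\|x_i-x_j\|.
\]
The letter $c$ denotes positive constants that depend only on $m,d,\Omega,\Phi,B$ and may change between occurrences. The balls of radius $q/2$ about the $x_i$ have disjoint interiors, and those of radius $h$ cover $\Omega$. Comparing volumes gives
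\begin{equation}\label{eq:hq}
h\le cn^{-1/d},\qquad q^{-1}\le cn^{1/d}.
\end{equation}

Write $\langle a,b\rangle_n=n^{-1}\sum_i a_ib_i$, with seminorm $\|\cdot\|_n$, where a function stands for its vector of values on $X$. Given data $y_i=f(x_i)+e_i$ and $\lambda>0$, the kernel ridge regression estimator $\hat f$ minimizes
\[
J(g)=\|Y-g\|_n^2+\lambda\|g\|_\N^2,\qquad g\in\N,
\]
where $Y=(y_1,\dots,y_n)^T$. The target is assumed to have the form
\begin{equation}\label{eq:source}
f(x)=\int_\Omega\Phi(x-z)v(z)\,dz,\qquad v\in L_2=L_2(\Omega).
\end{equation}

\subsection{Reproducing Kernel Hilbert Spaces}

A function $f$ of the form (\ref{eq:source}) belongs to $\N$ and satisfies
\begin{equation}\label{eq:dual}
\langle f,g\rangle_\N=\langle v,g\rangle_{L_2}\qquad\text{for all }g\in\N.
\end{equation}
Indeed, the right side is a bounded functional on $\N$, and taking $g=\Phi(\cdot-x)$ shows that its representer is $f$.

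Let $\mathbf{\Phi}=(\Phi(x_i-x_j))_{ij}$. By the representer theorem \cite{Wa}, $\hat f=\sum_i\beta_i\Phi(\cdot-x_i)$ with $\beta=(\mathbf{\Phi}+n\lambda I)^{-1}Y$. The residual vector is $n\lambda\beta$, so
\begin{equation}\label{eq:matrix}
\min J=n\lambda^2\beta^T\beta+\lambda\beta^T\mathbf{\Phi}\beta=\lambda Y^T(\mathbf{\Phi}+n\lambda I)^{-1}Y .
\end{equation}

Let $|g|_{m,S}$ be the seminorm of order $m$ on a set $S$. If $m$ is an integer, $|g|_{m,S}^2=\sum_{|\kappa|=m}\int_S(\partial^\kappa g)^2$. If $m=k+s$ with $k$ an integer and $0<s<1$, then
\[
|g|_{m,S}^2=\sum_{|\kappa|=k}\int_S\int_S\frac{(\partial^\kappa g(y)-\partial^\kappa g(z))^2}{\|y-z\|^{d+2s}}\,dy\,dz .
\]
We use the Sobolev embedding in the following textbook form \cite{AF,Gr}. For a fixed $0<\alpha<\min\{1,m-d/2\}$ and all $F\in H^m(\Omega)$,
\begin{equation}\label{eq:sobolev}
\|F\|_\infty+\sup_{y\ne z}\frac{|F(y)-F(z)|}{\|y-z\|^\alpha}\le c\big(\|F\|_{L_2}+|F|_{m,\Omega}\big).
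\end{equation}

\subsection{A Sampling Inequality}

The following inequality is classical \cite{ALT,Ut}. So that no work is hidden in it, we derive it from (\ref{eq:sobolev}) in Appendix \ref{app}.

\begin{lemma}\label{lem:sampling}
For all $g\in\N$, we have $\|g\|_{L_2}^2\le c\big(\|g\|_n^2+n^{-2m/d}\|g\|_\N^2\big)$.
\end{lemma}

\subsection{Rates of Convergence for Kernel Ridge Regression}

Give $\N$ the equivalent inner product
\[
\langle g,g'\rangle_\lambda=\langle g,g'\rangle_n+\lambda\langle g,g'\rangle_\N ,
\]
with norm $\|\cdot\|_\lambda$, and put
\[
\mu=\lambda\vee n^{-2m/d},\qquad W=\sup_{g\ne0}\frac{|\langle e,g\rangle_n|}{\|g\|_\lambda},
\]
where $\vee$ denotes the maximum. The variable $W$ does not depend on $f$. Lemma \ref{lem:sampling} implies
\begin{equation}\label{eq:L2}
\|g\|_{L_2}\le c(\mu/\lambda)^{1/2}\|g\|_\lambda .
\end{equation}
The next proposition is the core of the proof.

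\begin{proposition}\label{prop:main}
Suppose (\ref{eq:source}) holds, and let $u=\hat f-f$. For every error vector $e$,
\begin{align}
\langle u,g\rangle_\lambda&=\ell(g):=\langle e,g\rangle_n-\lambda\langle v,g\rangle_{L_2}\qquad(g\in\N),\label{eq:riesz}\\
\min J&=\|e\|_n^2+\lambda\|f\|_\N^2-\|u\|_\lambda^2,\label{eq:value}\\
\|u\|_\lambda&\le W+c\|v\|_{L_2}(\lambda\mu)^{1/2}.\label{eq:error}
\end{align}
\end{proposition}

\begin{proof}
Let $u_*$ represent $\ell$ in $\langle\cdot,\cdot\rangle_\lambda$. Expanding with the help of (\ref{eq:dual}),
\[
J(f+g)-\|e\|_n^2-\lambda\|f\|_\N^2=\|g\|_\lambda^2-2\ell(g)=\|g-u_*\|_\lambda^2-\|u_*\|_\lambda^2 .
\]
Hence $u=u_*$, which proves (\ref{eq:riesz}) and (\ref{eq:value}). Thus $\|u\|_\lambda$ is the norm of $\ell$, and (\ref{eq:error}) follows from the Cauchy--Schwarz inequality and (\ref{eq:L2}).
\end{proof}

For $t>0$, the theorems of \cite{TWW} are stated on the event
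\[
A_t=\Big\{|\langle e,g\rangle_n|\le tn^{-1/2}\|g\|_n^{1-\frac{d}{2m}}\|g\|_\N^{\frac{d}{2m}}\ \text{ for all }g\in\N\Big\}.
\]
Since $\|g\|_n\le\|g\|_\lambda$ and $\|g\|_\N\le\lambda^{-1/2}\|g\|_\lambda$, we have
\begin{equation}\label{eq:events}
A_t\subset E_t:=\big\{W\le tn^{-1/2}\lambda^{-\frac{d}{4m}}\big\}.
\end{equation}
We prove the theorems on the larger event $E_t$, whose probability is easy to bound.

\begin{lemma}\label{lem:noise}
Let $\lambda$ be deterministic, and let the $e_i$ be independent with mean zero and variance $\sigma^2$. Then $\mathbb{E}W^2\le c\sigma^2n^{-1}\lambda^{-d/(2m)}$, and so $\mathbb{P}(E_t)\ge1-c\sigma^2/t^2$. If also $\mathbb{P}(|e_i|>s)\le Ke^{-s^2/\sigma_0^2}$ for all $s>0$, then $\mathbb{P}(E_t)\ge1-2e^{-c't^2}$, where $c'>0$ may depend in addition on $K$ and $\sigma_0$.
\end{lemma}

\section{Calibration of Computer Models}\label{sec:cal}

\subsection{The frequentist Kennedy--O'Hagan estimator}

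The physical data are $y_i=\xi(x_i)+e_i$, and the computer model is a known function $y^s(x,\theta)$, $\theta\in\Theta$. Both $\xi$ and $y^s$ are deterministic. Let $\zeta^\theta=\xi-y^s(\cdot,\theta)$, and let $Y_\theta$ have entries $y_i-y^s(x_i,\theta)=\zeta^\theta(x_i)+e_i$. The K-O estimator is any
\[
\hat\theta\in\operatorname*{argmin}_{\theta\in\Theta}\ Y_\theta^T(\mathbf{\Phi}+n\lambda I)^{-1}Y_\theta ,
\]
which, as in \cite{TWW}, is assumed to exist. Let $\hat\zeta^\theta$ be the kernel ridge regression estimator computed from $Y_\theta$, and put $u_\theta=\hat\zeta^\theta-\zeta^\theta$. The standing assumption is
\begin{equation}\label{eq:uniformsource}
\zeta^\theta(x)=\int_\Omega\Phi(x-z)v_\theta(z)\,dz,\qquad \bar v:=\sup_{\theta\in\Theta}\|v_\theta\|_{L_2}<\infty .
\end{equation}

\subsection{Asymptotic theory}

The first theorem is the uniform improved rate of \cite{TWW}.

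\begin{theorem}\label{th:uniform}
Assume (\ref{eq:uniformsource}). For all $n\ge2$ and $\lambda,t>0$, on $E_t$ and hence on $A_t$,
\begin{align}
\sup_{\theta\in\Theta}\|\hat\zeta^\theta-\zeta^\theta\|_n&\le c\bar v\lambda+tn^{-\frac12}\lambda^{-\frac{d}{4m}},\label{eq:emp}\\
\sup_{\theta\in\Theta}\|\hat\zeta^\theta-\zeta^\theta\|_\N&\le c\bar v\mu^{\frac12}+tn^{-\frac12}\lambda^{-\frac{2m+d}{4m}}.\label{eq:nat}
\end{align}
\end{theorem}

\begin{proof}
By (\ref{eq:error}), $\|u_\theta\|_\lambda\le W+c\bar v(\lambda\mu)^{1/2}$ for every $\theta$. Since $\lambda^{1/2}\|u_\theta\|_\N\le\|u_\theta\|_\lambda$, this gives (\ref{eq:nat}). Since $\|u_\theta\|_n\le\|u_\theta\|_\lambda$, it gives (\ref{eq:emp}) when $\lambda\ge n^{-2m/d}$. For smaller $\lambda$, which none of the optimal rates requires, (\ref{eq:emp}) is Proposition \ref{prop:small}(a) below.
\end{proof}

Up to constants, (\ref{eq:emp}) is the first inequality in \cite{TWW}, and the second is (\ref{eq:nat}) with $\lambda$ in place of $\mu$. If $\lambda\ge n^{-2m/d}$, there is no difference. Otherwise the last term of (\ref{eq:nat}) exceeds $tn^{m/d}$, so it absorbs $\bar v\mu^{1/2}=\bar vn^{-m/d}$ whenever $t\ge\bar vn^{-2m/d}$. In particular, the printed statement holds for all $\lambda$ once $n\ge(\bar v/t)^{d/(2m)}$. Together with Lemma \ref{lem:noise}, this gives the following rates.

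\begin{corollary}
Assume (\ref{eq:uniformsource}), and let the errors be i.i.d.\ with mean zero and finite variance. For any deterministic sequence $\lambda=\lambda_n$,
\[
\sup_\theta\|\hat\zeta^\theta-\zeta^\theta\|_n=O_p\big(\lambda_n\vee n^{-\frac12}\lambda_n^{-\frac{d}{4m}}\big),\qquad
\sup_\theta\|\hat\zeta^\theta-\zeta^\theta\|_\N=O_p\big(\lambda_n^{\frac12}\vee n^{-\frac12}\lambda_n^{-\frac{2m+d}{4m}}\big).
\]
\end{corollary}

For $\lambda_n\asymp n^{-2m/(4m+d)}$, these rates are $n^{-2m/(4m+d)}$ and $n^{-m/(4m+d)}$. By Lemma \ref{lem:sampling}, the first then holds in $L_2$ as well.

We turn to $\hat\theta$. Suppose that there are $\theta'\in\Theta$ and $a_2,a_3,\gamma>0$ with
\begin{equation}\label{eq:curv}
\|\zeta^\theta\|_\N^2-\|\zeta^{\theta'}\|_\N^2\ge a_2\min\{\|\theta-\theta'\|^\gamma,a_3\}\qquad\text{for all }\theta\in\Theta .
\end{equation}
In particular, $\theta'$ is the unique minimizer of $\|\zeta^\theta\|_\N$.

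\begin{theorem}\label{th:cal}
Assume (\ref{eq:uniformsource}) and (\ref{eq:curv}). For all $n\ge2$, all $\lambda>0$ and every error vector,
\begin{equation}\label{eq:calgen}
a_2\min\{\|\hat\theta-\theta'\|^\gamma,a_3\}\le 2W^2/\lambda+c\bar v^2\mu .
\end{equation}
Moreover, for each $a_1>0$ there are $c_1,c_2>0$, depending only on $a_1,a_2,a_3,\gamma$ and the constant in (\ref{eq:calgen}), with the following property. Suppose that $t\ge n^{-m/d}$ or $\lambda\ge n^{-2m/d}$, and that
\begin{equation}\label{eq:lambda}
\lambda^{\frac{4m+d}{4m}}>a_1\bar v^{-1}tn^{-1/2},\qquad \bar v^2\lambda<c_1 .
\end{equation}
Then on $E_t$, and hence on $A_t$,
\begin{equation}\label{eq:cal}
\|\hat\theta-\theta'\|\le c_2\bar v^{2/\gamma}\lambda^{1/\gamma}.
\end{equation}
\end{theorem}

The calibration theorem of \cite{TWW} is (\ref{eq:cal}) under (\ref{eq:lambda}). Its statement puts no lower bound on $t$, but its proof invokes $t>1$, which is covered here.

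\begin{proof}
By (\ref{eq:matrix}) and (\ref{eq:value}), $\hat\theta$ minimizes $\lambda\|\zeta^\theta\|_\N^2-\|u_\theta\|_\lambda^2$. Comparing with $\theta'$ gives
\begin{equation}\label{eq:compare}
\lambda\big(\|\zeta^{\hat\theta}\|_\N^2-\|\zeta^{\theta'}\|_\N^2\big)\le\|u_{\hat\theta}\|_\lambda^2-\|u_{\theta'}\|_\lambda^2 .
\end{equation}
By (\ref{eq:error}), the right side is at most $2W^2+c\bar v^2\lambda\mu$. This proves (\ref{eq:calgen}).

It remains to substitute (\ref{eq:lambda}). Let $C=2a_1^{-2}+c$ and $c_1=\min\{a_1^2,a_2a_3/C\}$. Then
\[
t^2/n<a_1^{-2}\bar v^2\lambda^{2+\frac{d}{2m}}<\lambda^{1+\frac{d}{2m}} .
\]
Comparing the outer terms shows that $t\ge n^{-m/d}$ forces $\lambda>n^{-2m/d}$, so $\mu=\lambda$ under either hypothesis. The first inequality gives $W^2/\lambda\le a_1^{-2}\bar v^2\lambda$ on $E_t$. The right side of (\ref{eq:calgen}) is therefore at most $C\bar v^2\lambda<a_2a_3$, and (\ref{eq:cal}) holds with $c_2=(C/a_2)^{1/\gamma}$.
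\end{proof}

Lemma \ref{lem:noise} and (\ref{eq:calgen}) immediately give a rate over the whole range in which \cite{TWW} asserts consistency.

\begin{corollary}\label{cor:cal}
Assume (\ref{eq:uniformsource}) and (\ref{eq:curv}), and let the errors be i.i.d.\ with mean zero and finite variance. If $\lambda_n\to0$ and $n\lambda_n^{1+d/(2m)}\to\infty$, then
\[
\|\hat\theta-\theta'\|^\gamma=O_p\big(\lambda_n\vee n^{-1}\lambda_n^{-1-\frac{d}{2m}}\big).
\]
If in addition $\lambda_n^{-1}=O(n^{2m/(4m+d)})$, then $\|\hat\theta-\theta'\|=O_p(\lambda_n^{1/\gamma})$.
\end{corollary}

\subsection{Very small smoothing parameters}

This subsection completes (\ref{eq:emp}) for $\lambda<n^{-2m/d}$ and shows that the two corrections to \cite{TWW} cannot be avoided.

\begin{proposition}\label{prop:small}
(a) Under (\ref{eq:source}), $\|\hat f-f\|_n\le W+c\|v\|_{L_2}\lambda$ for every $\lambda>0$.

(b) For every design there is an $f$ of the form (\ref{eq:source}), with $\|v\|_{L_2}=1$, such that $\|\hat f-f\|_\N\ge n^{-m/d}/c$ for every $\lambda>0$ and every error vector.
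\end{proposition}

By (b) and scaling, no bound in (\ref{eq:nat}) can fall below a fixed multiple of $\bar vn^{-m/d}$. Wherever the printed bound is at least of this order, it follows from (\ref{eq:nat}). Theorem \ref{th:uniform} thus proves the printed bound, up to constants, in the entire range where it is true. The remaining range is not empty: for $e=0$, every $A_t$ occurs, and the printed bound tends to zero as $t\to0$ and then $\lambda\to0$. The term $\bar vn^{-m/d}$ does appear in Case III of the proof in \cite{TWW}, but is omitted from the conclusion.

Similarly, (\ref{eq:lambda}) alone does not imply (\ref{eq:cal}). By (\ref{eq:dual}), the functions (\ref{eq:source}) form a dense subspace of $\N$. We can therefore choose among them $\zeta^1\ne0$ vanishing on $X$, and $\zeta^0$ not identically zero on $X$, with $\|\zeta^0\|_\N<\|\zeta^1\|_\N$. Take $\Theta=\{0,1\}$ and $e=0$. Then (\ref{eq:curv}) holds with $\theta'=0$, but $\hat\theta=1$ for every $\lambda$. Choosing $\lambda$ small, and then $t$ small enough for (\ref{eq:lambda}), contradicts (\ref{eq:cal}).

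\section{Discussion}\label{sec:disc}

The analytic information used above is the embedding (\ref{eq:sobolev}) and the behavior of Sobolev norms under dilation. Probability enters only through Lemma \ref{lem:noise}. That lemma concerns $E_t$ for a given $\lambda$. We have not reproved the entropy bound for $A_t$, since (\ref{eq:events}) makes it unnecessary for the theorems and their corollaries.

Inequality (\ref{eq:compare}) contains more than we used, because the noise cancels in $u_\theta-u_{\theta'}$. Suppose that $\|v_\theta-v_{\theta'}\|_{L_2}\le L\|\theta-\theta'\|$ and $\lambda\ge n^{-2m/d}$. Then (\ref{eq:riesz}) and (\ref{eq:L2}) give $\|u_\theta-u_{\theta'}\|_\lambda\le cL\lambda\|\theta-\theta'\|$. Factoring the difference of squares in (\ref{eq:compare}) yields
\[
a_2\min\{\|\hat\theta-\theta'\|^\gamma,a_3\}\le cL\|\hat\theta-\theta'\|\,(W+\bar v\lambda).
\]
In Corollary \ref{cor:cal}, take $\gamma=2$ and $\lambda_n\asymp n^{-2m/(4m+d)}$. As $\hat\theta$ is consistent, the last display gives $\|\hat\theta-\theta'\|=O_p(n^{-2m/(4m+d)})$. For such models, this is the square of the rate in \cite{TWW}.

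\appendix
\section{Technical Proofs}\label{app}

For $x\in\Omega$ and $0<r\le1$, let $T_xy=x+r(y-x)$. By convexity, $T_x\Omega\subset\Omega$. For $g\in\N$, a change of variables shows that $F=g\circ T_x$ satisfies
\begin{equation}\label{eq:scale}
F(x)=g(x),\qquad\|F\|_{L_2}^2\le r^{-d}\|g\|_{L_2}^2,\qquad|F|_{m,\Omega}^2=r^{2m-d}|g|_{m,T_x\Omega}^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
By (\ref{eq:sobolev}) and $\|F\|_{L_2}\le c\|F\|_\infty$, we can fix $\delta\in(0,D]$, depending only on $m$ and $\Omega$, such that for all $F\in H^m(\Omega)$,
\begin{equation}\label{eq:half}
|F(y)-F(z)|\le\tfrac12\big(\|F\|_\infty+|F|_{m,\Omega}\big)\qquad\text{whenever }\|y-z\|\le\delta .
\end{equation}
Fix a closed ball in $\Omega$, and shrink it toward a point $y\in\Omega$ by the factor $\delta/D$. The result is a ball $S_y\subset\Omega$ lying within distance $\delta$ of $y$, whose radius $\rho$ does not depend on $y$. Put $r=h/\rho$. If $r>1$, then $n\le c$ by (\ref{eq:hq}), and the lemma follows from $\|g\|_{L_2}\le c\|g\|_\N$. So let $r\le1$.

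Fix $x\in\Omega$, and let $y$ maximize $|F|$, where $F=g\circ T_x$. The ball $T_xS_y\subset\Omega$ has radius $h$, so it contains a design point $T_xz$ with $z\in S_y$. By (\ref{eq:half}), $\|F\|_\infty\le2|F(z)|+|F|_{m,\Omega}$. Hence, by (\ref{eq:scale}),
\[
g(x)^2\le8\sum_{x_i\in T_x\Omega}g(x_i)^2+2r^{2m-d}|g|_{m,T_x\Omega}^2 .
\]
Now integrate over $x$. A given point lies in $T_x\Omega$ only if $x$ is within distance $rD$ of it, which confines $x$ to a set of volume at most $cr^d$. The same is then true of a given pair of points. For both integer and fractional $m$, Tonelli's theorem gives
\[
\|g\|_{L_2}^2\le cr^d\big(n\|g\|_n^2+r^{2m-d}|g|_{m,\Omega}^2\big).
\]
Finally, $r\le cn^{-1/d}$ by (\ref{eq:hq}), and $|g|_{m,\Omega}\le c\|g\|_\N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
We first show that
\begin{equation}\label{eq:point}
g(x_i)^2\le c\lambda^{-\frac{d}{2m}}\|g\|_\lambda^2\qquad(g\in\N).
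\end{equation}
For $n^{-2m/d}\le\lambda\le1$, apply (\ref{eq:sobolev}) and (\ref{eq:scale}) with $r^{2m}=\lambda$. This gives $g(x)^2\le cr^{-d}(\|g\|_{L_2}^2+\lambda\|g\|_\N^2)$, and (\ref{eq:point}) follows from (\ref{eq:L2}). For smaller $\lambda$, use $g(x_i)^2\le n\|g\|_n^2$. For $\lambda>1$, use $g(x_i)^2\le c\|g\|_\N^2\le c\lambda^{-1}\|g\|_\lambda^2$.

Let $k_i$ represent $g\mapsto g(x_i)$ in $\langle\cdot,\cdot\rangle_\lambda$. Then
\[
W^2=\Big\|\frac1n\sum_ie_ik_i\Big\|_\lambda^2=e^TMe,\qquad M=n^{-2}\big(\langle k_i,k_j\rangle_\lambda\big)_{ij},
\]
and $\operatorname{tr}M\le cn^{-1}\lambda^{-d/(2m)}$ by (\ref{eq:point}). Since $\mathbb{E}W^2=\sigma^2\operatorname{tr}M$, the first assertion follows.

For independent centered errors with the stated tails, there is $b=b(K,\sigma_0)>0$ such that $\mathbb{E}\exp\{b(a^Te)^2\}\le2$ for every unit vector $a$ \cite[Propositions 2.5.2 and 2.6.1]{Ve}. Diagonalizing $M$ expresses $W^2/\operatorname{tr}M$ as a convex combination of such squares $(a^Te)^2$. By convexity, $\mathbb{E}\exp\{bW^2/\operatorname{tr}M\}\le2$, and Markov's inequality finishes the proof.
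\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $V$ be the span of the $\Phi(\cdot-x_i)$. Its orthogonal complement in $\N$ consists of the functions vanishing on $X$. Fix a smooth $\psi$ supported in $\{\|x\|<1/2\}$ with $\psi(0)=1$. Given points $z_j$ at mutual distances at least $\varepsilon\in(0,D]$, put $w=\sum_jb_j\psi((\cdot-z_j)/\varepsilon)$. The supports are disjoint, so $\|w\|_{H^s(\mathbb{R}^d)}\le c\varepsilon^{d/2-s}\|b\|$ for $s=0$ and $s=\lceil m\rceil$. H\"older's inequality for the Fourier transform extends this to $s=m$. Restricting to $\Omega$,
\begin{equation}\label{eq:bump}
\|w\|_\N\le c\varepsilon^{d/2-m}\|b\| .
\end{equation}

(a) Let $p$ be the orthogonal projection in $\N$ of $u=\hat f-f$ onto $V$. It has the least norm among the functions that agree with $u$ on $X$. Taking $z_j=x_j$, $b_j=u(x_j)$ and $\varepsilon=q$ in (\ref{eq:bump}), and using (\ref{eq:hq}), gives $\|p\|_\N\le cn^{m/d}\|p\|_n$. Lemma \ref{lem:sampling} then gives $\|p\|_{L_2}\le c\|p\|_n$. Since $\langle u-p,p\rangle_\lambda=0$, (\ref{eq:riesz}) yields
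\[
\|p\|_\lambda^2=\ell(p)\le\big(W+c\|v\|_{L_2}\lambda\big)\|p\|_\lambda .
\]
The claim follows because $\|u\|_n=\|p\|_n\le\|p\|_\lambda$.

(b) Divide a fixed cube in $\Omega$ into $(\lfloor n^{1/d}\rfloor+1)^d>n$ equal cubes, of side $\varepsilon\ge n^{-1/d}/c$. One of them has no design point in its interior. Let $z$ be its center, and put $w=\psi((\cdot-z)/\varepsilon)$ and $v=w/\|w\|_{L_2}$. Since $\hat f\in V$ and $w\perp V$, (\ref{eq:dual}) gives $\langle f-\hat f,w\rangle_\N=\|w\|_{L_2}$. By (\ref{eq:bump}),
\[
\|\hat f-f\|_\N\ge\|w\|_{L_2}/\|w\|_\N\ge\varepsilon^m/c .\qedhere
\]
\end{proof}

\end{document}
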